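# On the Capacity Region of the Causal Cognitive Interference Channel With Arbitrary Look-Ahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Causal Cognitive Interference Channel With Delay (CC-IFC-WD) of Mirmohseni, Akhbari and Aref, in which the cognitive transmitter overhears the primary transmitter with a look-ahead of $L$ symbols. For the Gaussian channel, we determine the whole capacity region to within a constant gap, for all channel gains and every $L$, including unlimited look-ahead. The gaps for the two users are $\log 3$ and $3/2$ bits per real dimension when $L=0$, and $4$ and $2$ bits when $L\ge1$. Earlier constant-gap results for this model concern $L=0$ and require symmetry or other restrictions on the gains. It follows that the first symbol of look-ahead can give an unbounded gain, whereas all further symbols together give a bounded one. For semi-deterministic channels under strong interference, we find the exact capacity region for every $L$ and show that it is the same for all $L\ge1$.

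## I. Introduction

In an Interference Channel (IFC), a transmitter that overhears the other can relay what it hears, or use it to protect its own receiver. The two extremes of the Gaussian problem are well understood. With no overhearing, the Han–Kobayashi (HK) scheme [2] is within half a bit per real dimension of capacity [3]. The same gap is known when a genie gives the primary message to the cognitive user [4]. The CC-IFC-WD [1] lies between these extremes: the cognitive user sees a noisy version of the primary input, with look-ahead $L$. Inner and outer bounds were given in [1] and compared numerically in the Gaussian case. Capacity regions were stated there for $L=0$ under strong interference.

Several related Gaussian models have been solved approximately. Prabhakaran and Viswanath [5] treated the sum capacity with two in-band cooperation links of equal strength. Wang and Tse [6] treated out-of-band conferencing, and Quintero et al. [7] treated noisy feedback from the receivers. The closest work is that of Cardone et al., for $L=0$. They obtained a gap of two bits per complex symbol when one cross link is absent or, roughly, when the interference is not weak at both receivers [8]. They then completed the symmetric channel [9], and expected, without proof, that the result extends to asymmetric gains.

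Look-ahead was studied for relay networks in [10], and for an IFC with a separate relay in [11]. To our knowledge, no constant-gap characterization was known for the CC-IFC-WD with $L\ge1$.

### A. Main contributions and organization

- Section II defines the models.
- Section III gives outer bounds for every $L$. The Gaussian bound is a polygon described by linear inequalities.
- Section IV gives the inner bound used for all our results.
- Section V determines the capacity region of a semi-deterministic class for every $L$. At $L=0$, this corrects the region stated in [1, Theorem 9].
- Section VI proves our main result, Theorem 5: the Gaussian outer bound is achievable to within a constant gap, for all gains and all $L$.
- Section VII concludes the paper.

## II. Channel Models and Preliminaries

Logarithms are to base 2, $\theta(x)=\frac12\log(1+x)$, and $x^+=\max(x,0)$. As in [1], the channel is memoryless with law $p(y_2|x_1)p(y_3,y_4|x_1,x_2)$. The primary transmitter Tx1 sends $X_1$. The cognitive transmitter Tx2 observes $Y_2$ and sends $X_2$. The receivers Rx1 and Rx2 observe $Y_3$ and $Y_4$.

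**Definition 1.** Let $L\in\{0,1,\dots,\infty\}$. A code of length $n$ has independent uniform messages $M_1,M_2$ of rates $R_1,R_2$, encoders
$$X_1^n=f_1(M_1),\qquad X_{2,i}=f_{2,i}\big(M_2,Y_2^{\min(n,\,i+L-1)}\big),$$
and decoders $\hat M_1(Y_3^n)$, $\hat M_2(Y_4^n)$. The capacity region $\mathcal C_L$ is the closure of the set of rate pairs achievable with vanishing average error probability.

Clearly $\mathcal C_0\subseteq\mathcal C_1\subseteq\dots\subseteq\mathcal C_\infty$.

**Definition 2.** The *Gaussian* CC-IFC-WD is
$$Y_2=h_{21}X_1+Z_2,\quad Y_3=h_{31}X_1+h_{32}X_2+Z_3,\quad Y_4=h_{41}X_1+h_{42}X_2+Z_4,\tag{1}$$
with independent unit-variance Gaussian noises and constraints $\frac1n\sum_i|x_{u,i}|^2\le1$.

Other powers and noise variances can be absorbed into the gains, and we may assume $h_{21}\ge0$. The channel may be real or complex. In the complex case, Gaussian variables are circularly symmetric, and all rates and information quantities are counted per real dimension. We write
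$$a=|h_{31}|^2,\quad b=|h_{32}|^2,\quad c=|h_{21}|^2,\quad d=|h_{42}|^2,\quad g=|h_{41}|^2,$$
$$\alpha=\frac1{1+c},\quad \alpha'=\frac1{1+c+g},\quad \beta=\frac1{1+b},\quad \rho_0=\frac1{1+g},\quad \rho_L=\frac{1+d}{1+d+g}\ \ (L\ge1).$$

**Definition 3.** A finite-alphabet CC-IFC-WD is *semi-deterministic* if $Y_2$ is a function of $X_1$. For this class we use the strong interference conditions of [12]: for every $p(x_1,x_2)$,
$$I(X_2;Y_4|X_1)\le I(X_2;Y_3|X_1),\tag{2}$$
$$I(X_1,X_2;Y_3)\le I(X_1,X_2;Y_4).\tag{3}$$

We use two standard facts about Random Variables (RVs) [13].

- *Functional representation.* For finite RVs $(A,B)$, there are a finite RV $W$ independent of $A$ and a function $\phi$ such that $(A,\phi(A,W))$ has the law of $(A,B)$.
- *Worst-case noise.* If $X$ is Gaussian with variance $P$, and $N$ is independent of $X$ with variance $\sigma^2$, then $I(X;X+N)\ge\theta(P/\sigma^2)$.

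## III. Outer Bounds on the Capacity Region

Let $\mathcal O_L$ be the set of nonnegative pairs $(R_1,R_2)$ for which there exist $r_0,r_1,r_2\ge0$, with $r_0\le\theta(c)$, such that
$$R_1\le r_0+\theta(a\alpha),\qquad R_1+r_2\le r_0+\theta(a\alpha+b),\tag{4a}$$
$$R_1\le r_0+r_1+\theta(a\alpha'),\qquad R_1+r_2\le r_0+r_1+\theta(a\alpha'+b),\tag{4b}$$
$$R_1+r_2\le\theta\big((\sqrt a+\sqrt b)^2\big),\tag{4c}$$
$$R_2\le\theta(d),\qquad R_2+r_1\le\theta(d+g\alpha),\tag{4d}$$
$$R_2\le r_2+\theta(d\beta),\qquad R_2+r_1\le r_2+\theta(d\beta+g\alpha),\tag{4e}$$
$$R_2+r_0+r_1\le\theta\big((\sqrt d+\sqrt g)^2\big)+\theta(c\rho_L).\tag{4f}$$

**Theorem 1.** For the Gaussian CC-IFC-WD, $\mathcal C_L\subseteq\mathcal O_L$ for every $L$.

**Remark 1.** Here $r_0$ is the information rate on the cognitive link. The numbers $r_1,r_2$ measure the remaining information that each user leaks to the unintended receiver. The delay enters only through (4f). For $L\ge1$, (4f) follows from (4d) and $r_0\le\theta(c)$, because
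$$\theta(d+g\alpha)+\theta(c)=\theta(d+g)+\theta(c\rho_1).$$
The proof uses the side information of [3]. As in [5], [6], [9], it also uses the conditional independence of the users given the cooperation signal.

*Proof:* See Appendix A. ∎

For a semi-deterministic channel, let $\mathcal R_L$ be the set of nonnegative pairs satisfying
$$R_1\le H(Y_2|T)+I(X_1;Y_3|X_2,Y_2,T),\tag{5a}$$
$$R_2\le I(X_2;Y_4|X_1,T),\tag{5b}$$
$$R_1+R_2\le H(Y_2|T)+I(X_1,X_2;Y_3|Y_2,T),\tag{5c}$$
$$R_1+R_2\le I(X_1,X_2;Y_3)\tag{5d}$$
for some $p(t)p(x_1|t)p(x_2|t)$ if $L=0$, and for some $p(t)p(x_1|t)p(x_2|t,y_2)$ if $L\ge1$. By Carathéodory's theorem, $|\mathcal T|\le|\mathcal X_1||\mathcal X_2|+3$ suffices, so $\mathcal R_L$ is closed.

**Theorem 2.** For a semi-deterministic CC-IFC-WD satisfying (2), $\mathcal C_L\subseteq\mathcal R_L$ for every $L$.

*Proof:* See Appendix A. ∎

## IV. An Inner Bound on the Capacity Region

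Let $T_c,T_p,U_c,U_p,V_{1c},V_{1p},V_{2c},V_{2p}$ be independent RVs, and let
$$X_1=\phi_1(T_c,T_p,U_c,U_p,V_{1c},V_{1p}),\qquad X_2=\phi_2(T_c,T_p,V_{2c},V_{2p},Y_2).$$
For $L=0$, $\phi_2$ must not depend on $Y_2$. In the Gaussian case we require $\mathbb E|X_u|^2\le1$.

The $U$'s carry new cooperative information to Tx2, and the $T$'s carry the cooperative information of the previous block. The $V$'s carry non-cooperative information. Subscripts $c$ and $p$ stand for common and private. Put
$$\mathcal D_2=\{T_c,T_p,U_c,U_p\},\quad \mathcal D_3=\mathcal D_2\cup\{V_{1c},V_{1p},V_{2c}\},\quad \mathcal D_4=\{T_c,U_c,V_{1c},V_{2c},V_{2p}\},$$
and $I_u(\mathcal A)=I(\mathcal A;Y_u\mid\mathcal D_u\setminus\mathcal A)$ for $\mathcal A\subseteq\mathcal D_u$.

Split the rates into nonnegative parts,
$$R_1=R_{0c}+R_{0p}+R_{1c}+R_{1p},\qquad R_2=R_{2c}+R_{2p}.$$
For a set $\mathcal S$, let $e_0,e_1,e_2\in\{0,1\}$ indicate whether $T_p,V_{1c},V_{2c}$, respectively, belong to $\mathcal S$. Consider the constraints
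$$R_{0p}\le I_2(U_p),\qquad R_{0c}+R_{0p}\le I_2(U_c,U_p),\tag{6a}$$
$$R_{1p}+e_0R_{0p}+e_1R_{1c}+e_2R_{2c}\le I_3(V_{1p},\mathcal S)\quad\text{for }\mathcal S\subseteq\{T_p,V_{1c},V_{2c}\},\tag{6b}$$
$$R_1+R_{2c}\le I_3(\mathcal D_3),\tag{6c}$$
$$R_{2p}+e_1R_{1c}+e_2R_{2c}\le I_4(V_{2p},\mathcal S)\quad\text{for }\mathcal S\subseteq\{V_{1c},V_{2c}\},\tag{6d}$$
$$R_2+R_{0c}+R_{1c}\le I_4(\mathcal D_4).\tag{6e}$$
A constraint in (6b) or (6c) is *waived* if all parts of $R_1$ on its left side are zero. A constraint in (6d) or (6e) is waived if all parts of $R_2$ on its left side are zero.

**Theorem 3.** If every constraint in (6) holds or is waived, then $(R_1,R_2)\in\mathcal C_L$.

**Remark 2 (Comparison with existing results).** This is a version without binning of the block Markov schemes in [14] and [1, Theorems 5 and 6]. We prove it in the form we need. Our contribution lies in the choice of signals and rates in Section VI.

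*Proof:* We use $B$ blocks of length $n$. In each block, Tx1 has messages $(w_c,w_p,m_{1c},m_{1p})$ of rates $(R_{0c},R_{0p},R_{1c},R_{1p})$, and Tx2 has messages $(m_{2c},m_{2p})$ of rates $(R_{2c},R_{2p})$. A prime marks the previous block. The pair $(w_c',w_p')$ is fixed in the first block, and $(w_c,w_p)$ is fixed in the last.

***Codebook generation:*** For each $w_c'$, independently draw the i.i.d. codewords
$$t_c^n,\quad t_p^n(w_p'),\quad u_c^n(w_c),\quad u_p^n(w_c,w_p),$$
$$v_{1c}^n(m_{1c}),\quad v_{1p}^n(w_p',m_{1c},m_{1p}),\quad v_{2c}^n(m_{2c}),\quad v_{2p}^n(m_{2c},m_{2p}).$$

***Encoding:*** The transmitters apply $\phi_1$ and $\phi_2$ symbol by symbol. Tx2 uses its estimate of $(w_c',w_p')$.

***Decoding:*** Tx2 decodes $(w_c,w_p)$ at the end of each block. The receivers decode backwards.

- Knowing $(w_c,w_p)$, Rx1 decodes $(w_c',w_p',m_{1c},m_{1p})$, allowing any $m_{2c}$.
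- Knowing $w_c$, Rx2 decodes $(w_c',m_{2c},m_{2p})$, allowing any $m_{1c}$.

A receiver whose total rate is zero does nothing. Appendix B gives the decoding test and the error analysis. ∎

## V. Capacity Results for the Semi-Deterministic CC-IFC-WD

**Theorem 4.** For a semi-deterministic CC-IFC-WD satisfying (2) and (3), $\mathcal C_L=\mathcal R_L$ for every $L$. In particular, $\mathcal C_1=\mathcal C_\infty$.

**Remark 3.** For $Y_3=Y_4$ and $L\le1$, this is the one-sided case of the partial cribbing theorem of Asnani and Permuter [15], who list non-causal partial cribbing as unsolved. For $Y_3=Y_4$ and $Y_2=X_1$, the equality $\mathcal C_1=\mathcal C_\infty$ is due to Willems and van der Meulen [16].

*Proof:* **Achievability.** In Theorem 3, take $T_c=T$ and let all private RVs be constant, with zero rates. By functional representation, choose $U_c,V_{1c},V_{2c}$ to produce the given joint law as follows:

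- $Y_2$ is a function of $(T,U_c)$;
- $X_1$ is a function of $(T,Y_2,V_{1c})$;
- $X_2$ is a function of $(T,V_{2c})$ if $L=0$, and of $(T,Y_2,V_{2c})$ if $L\ge1$.

The constraints of (6) that are not waived are then among
$$R_{0c}\le H(Y_2|T),\qquad R_{1c}\le I(X_1;Y_3|X_2,Y_2,T),\qquad R_2\le I(X_2;Y_4|X_1,T),$$
$$R_{1c}+R_2\le I(X_1,X_2;Y_u|Y_2,T),\qquad R_1+R_2\le I(X_1,X_2;Y_u),\qquad u=3,4.$$
By (3), those with $u=4$ follow from those with $u=3$. Set $R_{0c}=\min\{R_1,H(Y_2|T)\}$. If $R_{1c}>0$, the remaining constraints follow from (5). If $R_{1c}=0$, we also use
$$R_2\le I(X_2;Y_3|X_1,T)\le I(X_1,X_2;Y_3|Y_2,T),$$
which follows from (5b) and (2).

**Converse.** This is Theorem 2. ∎

**Remark 4 (Comparison with [1]).** The region of [1, Theorem 9] omits (5c) and includes the bound $R_1+R_2\le I(X_1,X_2;Y_4)$. In place of (3), it assumes the weaker conditions $I(X_1;Y_3)\le I(X_1;Y_4)$ and $I(X_1;Y_3|Y_2,X_2)\le I(X_1;Y_4|Y_2,X_2)$. Two examples show that this statement needs correction.

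1. Let $Y_2$ be constant, and let $Y_3=Y_4=X_1+X_2$ be the integer sum of binary inputs. All the conditions hold, and the sum capacity is $3/2$. Let $T$ be a fair bit, and let $X_1,X_2$ be copies of $T$ flipped independently with probability $1/4$. Then $H(X_u|T)>0.81$ and $H(Y_3)>1.57$. So the region without (5c) contains the unachievable pair $(0.78,0.78)$.

2. Let $X_1$ be binary, $X_2$ quaternary, and $Y_2=X_1$. Let $Y_3$ be $X_2$ and $Y_4$ be $X_1$, each erased with probability $1/2$. Then $I(X_1;Y_3)=\frac12I(X_1;X_2)\le I(X_1;Y_4)$, and the other conditions of [1] hold trivially. Relaying achieves $(1,0)$, although $I(X_1,X_2;Y_4)\le1/2$. This channel is also degraded, so the example applies to [1, Theorem 8] as well.

## VI. Gaussian Causal Cognitive Interference Channel With Delay

### A. Capacity region to within a constant gap

**Theorem 5.** Consider the channel (1) with arbitrary gains and any $L\in\{0,1,\dots,\infty\}$. Then $\mathcal C_L\subseteq\mathcal O_L$, and
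$$(R_1,R_2)\in\mathcal O_L\ \Longrightarrow\ \big((R_1-\gamma_1)^+,(R_2-\gamma_2)^+\big)\in\mathcal C_L,$$
where $(\gamma_1,\gamma_2)=(\log3,\,3/2)$ for $L=0$ and $(\gamma_1,\gamma_2)=(4,2)$ for $L\ge1$.

**Remark 5.** For $L=0$, the theorem removes the restrictions on the gains in [8], [9]. In the regimes where [8] proves a gap of at most two bits per complex symbol, its constant is smaller than ours.

The inclusion is Theorem 1. For achievability, we first reduce the problem to lower bounds on mutual informations, and then choose signals for $L=0$ and for $L=1$. Put
$$\Delta=|h_{31}h_{42}-h_{32}h_{41}|^2,\qquad k=\frac{a+b+\Delta}{1+d+g}.$$

**Lemma 1.** For $x,y\in[0,1]$,
$$\theta(a+b)+\theta(gx+dy)\le\theta(d+g)+\theta(k+ax+by)+\tfrac12.$$

*Proof:* Let $F=1+a+b+gx+dy+agx+bdy$. Expanding the products gives
$$(1+a+b)(1+gx+dy)=F+bgx+ady,$$
$$(1+d+g)(1+k+ax+by)\ge F+\Delta+adx+bgy.$$
It therefore suffices to show $bgx+ady\le2(\Delta+adx+bgy)$. The triangle inequality gives $bg\le2\Delta+2ad$. If $x\ge y$, then
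$$bgx+ady=bg(x-y)+(bg+ad)y\le2\Delta+2ad(x-y)+(bg+ad)y,$$
which is at most $2(\Delta+adx+bgy)$. The case $y\ge x$ is symmetric, using $ad\le2\Delta+2bg$. ∎

Given a set $\mathcal S$ as in (6), let $x=\alpha$ if $e_1=1$ and $x=\alpha'$ otherwise. Let $y=1$ if $e_2=1$ and $y=\beta$ otherwise.

**Lemma 2.** Let $\ell_2\ge\frac12$ and $\ell_3,\ell_4\ge0$. Suppose that a choice of RVs allowed in Theorem 3 satisfies, for the sets $\mathcal S$ in (6),
$$I_2(U_p)\ge\theta(c\rho_L)-\ell_2,\qquad I_2(U_c,U_p)\ge\theta(c)-\ell_2,\tag{7a}$$
$$I_3(V_{1p},\mathcal S)\ge\theta(e_0k+ax+by)-\ell_3,\qquad I_3(\mathcal D_3)\ge\theta(a+b)-\ell_3,\tag{7b}$$
$$I_4(V_{2p},\mathcal S)\ge\theta(gx+dy)-\ell_4,\qquad I_4(\mathcal D_4)\ge\theta(d+g)-\ell_4.\tag{7c}$$
Then the implication in Theorem 5 holds with $\gamma_1=\ell_2+\ell_3$ and $\gamma_2=\ell_4+\frac12$.

*Proof:* Take $(R_1^*,R_2^*)\in\mathcal O_L$, with parameters $r_0,r_1,r_2$. From (4) and the inequality $\theta((\sqrt s+\sqrt t)^2)\le\theta(s+t)+\frac12$, we obtain
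$$R_1^*+e_2r_2\le r_0+(1-e_1)r_1+\theta(ax+by),\tag{8a}$$
$$R_1^*+r_2\le\theta(a+b)+\tfrac12,\tag{8b}$$
$$R_2^*+e_1r_1\le(1-e_2)r_2+\theta(gx+dy),\tag{8c}$$
$$R_2^*+r_0+r_1\le\theta(d+g)+\theta(c\rho_L)+\tfrac12.\tag{8d}$$
Let $R_u=(R_u^*-\gamma_u)^+$, and set
$$R_0=\min\{R_1,(r_0-\ell_2)^+\},\qquad R_{1c}=\min\{r_1,R_1-R_0\},\qquad R_{1p}=R_1-R_0-R_{1c},$$
$$R_{2c}=\min\{r_2,R_2\},\qquad R_{2p}=R_2-R_{2c}.$$

We make as much of $R_0$ common as Rx2 can decode. If $R_2=0$, let $R_{0c}=R_0$. Otherwise, let
$$\sigma=\theta(d+g)-\ell_4-R_2-R_{1c},\qquad R_{0c}=\min\{R_0,\sigma\}.$$
Here $\sigma\ge0$, by (8c) with $e_1=e_2=1$. In both cases let $R_{0p}=R_0-R_{0c}$. We now check (6).

*Cognitive user.* If $R_0>0$, then $R_0\le r_0-\ell_2\le\theta(c)-\ell_2$. If $R_{0p}>0$, then (8d) gives
$$R_{0p}=R_0-\sigma\le r_0-\ell_2+R_2^*-\tfrac12+r_1-\theta(d+g)\le\theta(c\rho_L)-\ell_2.$$
Thus (6a) holds.

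*Receiver 2.* Unless it is waived, (6e) follows from $R_{0c}\le\sigma$. If (6d) is not waived, then $R_{2p}+e_2R_{2c}$ is positive and equals $R_2^*-\gamma_2-(1-e_2)r_2$. Since $R_{1c}\le r_1$, (8c) gives (6d).

*Receiver 1.* Unless it is waived, (6c) follows from (8b), $R_{2c}\le r_2$ and $\ell_2\ge\frac12$.

For (6b), suppose first that $e_0R_{0p}=0$. If the constraint is not waived, then $R_{1p}+e_1R_{1c}>0$. Hence $R_0\ge r_0-\ell_2$, and also $R_{1c}=r_1$ if $e_1=0$. Therefore
$$R_{1p}+e_1R_{1c}\le R_1^*-\ell_3-r_0-(1-e_1)r_1,$$
and (8a) gives (6b).

Finally, suppose that $e_0R_{0p}>0$. Then $R_1,R_2>0$ and $R_{0c}=\sigma$. The left side of (6b) is
$$\begin{aligned}
R_1-\sigma-(1-e_1)R_{1c}+e_2R_{2c}
&=R_1+R_2+e_1R_{1c}+e_2R_{2c}-\theta(d+g)+\ell_4\\
&\le R_1^*+R_2^*+e_1r_1+e_2r_2-\theta(d+g)-\gamma_1-\tfrac12\\
&\overset{(a)}\le\theta(a+b)+\theta(gx+dy)-\theta(d+g)-\gamma_1\\
&\overset{(b)}\le\theta(k+ax+by)-\ell_3,
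\end{aligned}$$
where (a) adds (8b) and (8c), and (b) uses Lemma 1 and $\ell_2\ge\frac12$. ∎

Both constructions below use the following zero-mean Gaussian signals, with a scale $\kappa\in(0,1)$. As in [3], the variances of $V_{1p},V_{1c},V_{2p},V_{2c}$ put private signals at or below the noise level of the other receiver. They are, respectively,
$$\kappa\alpha',\qquad \kappa(\alpha-\alpha'),\qquad \kappa\beta,\qquad \kappa(1-\beta).$$

Write $\mathbf h_u=(h_{u1},h_{u2})$. The vector $T_p=(T_{p,1},T_{p,2})$ has covariance $\kappa K$, where $K=(I+\mathbf h_4^*\mathbf h_4)^{-1}$. Beamforming of cooperative private messages appears in [5], [6], and this covariance is used for the MIMO IFC in [17]. Since $K=I-\mathbf h_4^*\mathbf h_4/(1+d+g)$ and $(a+b)(d+g)-|\mathbf h_3\mathbf h_4^*|^2=\Delta$, we have
$$K\preceq I,\qquad \mathbf h_3K\mathbf h_3^*=k,\qquad \mathbf h_4K\mathbf h_4^*\le1.\tag{9}$$

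Suppose that an output is a linear combination of the auxiliary RVs plus unit noise, and that the RVs in $\mathcal A$ are Gaussian. Let $\kappa\nu$ be the received power of the RVs outside $\mathcal D_u$. Let $\kappa\xi$ be that power plus the received power of $\mathcal A$. The worst-case noise bound gives
$$I_u(\mathcal A)\ge\frac12\log\frac{1+\kappa\xi}{1+\kappa\nu}\ge\theta(\xi)-\frac12\log\Big(\frac1\kappa+\nu\Big).\tag{10}$$

### B. Classical channel ($L=0$)

Take $\kappa=\frac12$ and $T_c=0$. Let $U_p$ and $U_c$ be zero-mean Gaussian, with variances $\kappa(\rho_0-\alpha')$ and $\kappa(1-\alpha-\rho_0+\alpha')$. These are nonnegative because
$$0\le\rho_0-\alpha'=\frac{c}{(1+g)(1+c+g)}\le1-\alpha.$$
Send
$$X_1=U_c+U_p+V_{1c}+V_{1p}+T_{p,1},\qquad X_2=V_{2c}+V_{2p}+T_{p,2}.$$
Both powers are at most $2\kappa=1$. By (9), the quantities in (10) are as follows.

| Term | $\xi$ is at least | $\nu$ |
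|---|---|---|
| $I_2(U_p)$ | $c\rho_0$ | $c\alpha\le1$ |
| $I_2(U_c,U_p)$ | $c$ | $c\alpha\le1$ |
| $I_3(V_{1p},\mathcal S)$ | $e_0k+ax+by$ | $b\beta\le1$ |
| $I_3(\mathcal D_3)$ | $a+b$ | $b\beta\le1$ |
| $I_4(V_{2p},\mathcal S)$ | $gx+dy$ | $g\rho_0+\mathbf h_4K\mathbf h_4^*\le2$ |
| $I_4(\mathcal D_4)$ | $d+g$ | $g\rho_0+\mathbf h_4K\mathbf h_4^*\le2$ |

Thus (7) holds with $\ell_2=\ell_3=\frac12\log3$ and $\ell_4=1$. Lemma 2 proves Theorem 5 for $L=0$. ∎

### C. Channel with look-ahead ($L\ge1$)

Since $\mathcal O_L=\mathcal O_1$ and $\mathcal C_1\subseteq\mathcal C_L$, it suffices to treat $L=1$.

Now (7a) asks for a stronger $U_p$, which may reach Rx2 far above the noise. We make $U_p$ the lower digit of a discrete constellation. Tx2 estimates this digit from its current observation and cancels it at Rx2. The estimate is sometimes wrong, but its error has bounded entropy and so costs a bounded rate. This way of accounting for errors is familiar from deterministic approximations [18].

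We describe the real case. In the complex case, use an independent copy of the constellation on each axis, scaled by $1/\sqrt2$.

*Primary user.* Take $\kappa=\frac13$, let $T_c$ be zero-mean Gaussian with variance $\kappa(1-\alpha)$, and put
$$N_p=\Big\lfloor\sqrt{1+c\rho_1/9}\Big\rfloor,\qquad N_c=\Big\lfloor\sqrt{1+c/9}\,\big/N_p\Big\rfloor.$$
Since $\lfloor t\rfloor\ge t/2$ for $t\ge1$,
$$\log N_p\ge\theta(c\rho_1)-\log6,\qquad \log(N_cN_p)\ge\theta(c)-\log6.\tag{11}$$
Let $J_p$ and $J_c$ be uniform on $\{0,\dots,N_p-1\}$ and $\{0,\dots,N_c-1\}$. Define
$$U_p=\frac6{\sqrt c}\Big(J_p-\frac{N_p-1}2\Big),\qquad U_c=\frac{6N_p}{\sqrt c}\Big(J_c-\frac{N_c-1}2\Big).$$
If $c=0$, take these signals and the estimate $\hat U_p$ below to be zero. Then (7a) is trivial.

The signals $U_p$ and $U_c+U_p$ are uniform on centered constellations of spacing $6/\sqrt c$, with $N_p$ and $N_cN_p$ points. Such a constellation with $N$ points has power $3(N^2-1)/c$. Their powers are therefore at most $\kappa\rho_1$ and $\kappa$. Tx1 sends
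$$X_1=T_c+U_c+U_p+V_{1c}+V_{1p}+T_{p,1},$$
which has power at most $3\kappa=1$.

*Cognitive user.* After subtracting $h_{21}(T_c+T_{p,1})$ and a known constant from $Y_2$, Tx2 has
$$6(N_pJ_c+J_p)+G,\qquad G=h_{21}(V_{1c}+V_{1p})+Z_2.$$
The RV $G$ is Gaussian with variance at most $4/3$. Let $E$ be the integer nearest to $G/6$. Dividing by 6, rounding and reducing modulo $N_p$ gives
$$\hat J_p=(J_p+E)\bmod N_p.$$
Let $\hat U_p$ be the corresponding constellation point. Tx2 sends
$$X_2=V_{2c}+V_{2p}+T_{p,2}-\mu\hat U_p,\qquad \mu=\frac{h_{41}h_{42}^*}{1+d}.$$
Since $J_p$ is uniform and independent of $E$, the estimate $\hat U_p$ has the law of $U_p$. It is independent of the other summands of $X_2$. Moreover,
$$|\mu|^2\rho_1=\frac{gd}{(1+d)(1+d+g)}\le1,$$
so $X_2$ has power at most $3\kappa=1$.

*Entropy of the error.* With $\bar\Phi$ the standard Gaussian tail function,
$$\Pr(E\ne0)\le\mathbb E|E|\le2\sum_{m\ge1}\bar\Phi\Big((6m-3)\frac{\sqrt3}2\Big)<0.01.$$
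The geometric law maximizes entropy on the nonnegative integers for a given mean. Hence
$$H(|E|)\le1.01\log1.01-0.01\log0.01<0.081.$$
The sign adds at most $\Pr(E\neq0)$ bits, so $H(E)<0.091$.

Let $\Theta=\hat U_p-U_p$. It is zero when $E=0$, and takes at most two values for each other value of $E$. Thus $H(\Theta)<0.101<\frac18$.

*Decoding at the cognitive user.* The variables $Y_2,T_c,T_p,E$ determine $(U_c,U_p)$. Therefore
$$I_2(U_p)\ge\log N_p-H(E),\qquad I_2(U_c,U_p)\ge\log(N_cN_p)-H(E).$$
By (11), (7a) holds with $\ell_2=\log6+\frac18$.

*Decoding at the receivers.* For $u=3,4$, let $\tilde Y_u=Y_u+h_{u2}\mu\Theta$. This is the output that would result if $\hat U_p$ were replaced by $U_p$. Let $\tilde I_u$ denote $I_u$ computed with $\tilde Y_u$. Then
$$I_u(\mathcal A)\ge I(\mathcal A;Y_u,\Theta\mid\mathcal D_u\setminus\mathcal A)-H(\Theta)\ge\tilde I_u(\mathcal A)-\tfrac18.$$
By independence, moving $U_c$ or $U_p$ from $\mathcal A$ into the conditioning cannot increase $\tilde I_u(\mathcal A)$. After this step, (10) applies to $\tilde Y_u$. The lower bounds on $\xi$ in the last four rows of the table remain valid, because $T_c+V_{1c}+V_{1p}$ has power $\kappa$.

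At Rx1, $\nu=b\beta\le1$. So (7b) holds with $\ell_3=1+\frac18$.

At Rx2, the coefficient of $U_p$ in $\tilde Y_4$ is $h_{41}-h_{42}\mu=h_{41}/(1+d)$. Hence
$$\nu\le g\alpha'+\mathbf h_4K\mathbf h_4^*+\frac{g\rho_1}{(1+d)^2}\le3,$$
and (7c) holds with $\ell_4=\frac12\log6+\frac18$.

Lemma 2 gives the gaps $\log6+\frac54<4$ and $\frac12\log6+\frac58<2$. This completes the proof of Theorem 5. ∎

### D. Effect of the delay

**Corollary 1.** For all gains, $(R_1,R_2)\in\mathcal C_\infty$ implies $((R_1-4)^+,(R_2-2)^+)\in\mathcal C_1$. In contrast, the difference between the sum capacities for $L=1$ and $L=0$ is unbounded.

*Proof:* The first claim follows from Theorem 5 and $\mathcal O_\infty=\mathcal O_1$.

For the second, let $a=c=d=g=S$ and $b=0$. For $L=0$, adding (4f) to the first bound in (4b) gives $R_1+R_2\le\theta(S)+2$. For $L=1$, the pair $(\theta(S),\theta(S))$ lies in $\mathcal O_1$, with $r_0=\theta(S)$ and $r_1=r_2=0$. So the sum capacity for $L=1$ is at least $2\theta(S)-6$. Now let $S\to\infty$. ∎

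## VII. Conclusion

Up to a constant gap, the Gaussian CC-IFC-WD has only two capacity regions: one for $L=0$ and one for all $L\ge1$. Their descriptions differ in a single inequality. Superposition coding with beamforming approaches the first, and adding instantaneous cancellation of one constellation digit approaches the second. For semi-deterministic channels under strong interference, one symbol of look-ahead is exactly as good as unlimited look-ahead. The exact Gaussian capacity region remains open.

## Appendix A: Proof of the Outer Bounds

Throughout, $\epsilon_n\to0$ denotes a term from Fano's inequality.

*Proof of Theorem 1:* All RVs in this proof, other than messages and those indexed by $i$, are sequences of length $n$. Put
$$S_3=h_{32}X_2+Z_3,\qquad S_4=h_{41}X_1+Z_4.$$
For every $L$, the triples $(M_1,X_1,S_4)$ and $(M_2,X_2,S_3)$ are conditionally independent given $Y_2$. Indeed, the second is a function of $(M_2,Z_3,Y_2)$, and $(M_2,Z_3)$ is independent of $(M_1,Z_4,Y_2)$.

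Write $\bar I=I/n$ and $\bar h(A|W)=\frac1n[h(A|W)-h(Z_2)]$. Define
$$\begin{aligned}
r_0&=\bar I(M_1;Y_2)=\bar h(Y_2),\\
r_1&=\bar I(M_1;S_4|Y_2)=\bar h(S_4|Y_2),\\
r_2&=\bar I(M_2;S_3|Y_2)=\bar h(S_3|Y_2).
\end{aligned}$$

Let $v(A|W)=\frac1n\sum_i\mathbb E\operatorname{Var}(A_i|W)$. The Gaussian maximum-entropy bound and concavity give $\bar h(A|W)\le\frac12\log v(A|W)$. In particular, $r_0\le\theta(c)$. Applying to each symbol the linear estimator that is optimal for unit input power gives
$$v(X_1|Y_2)\le\alpha,\qquad v(X_1|Y_2,S_4)\le\alpha',\qquad v(X_2|Y_2,S_3)\le\beta,$$
and also $\frac1n\sum_i\mathbb E\operatorname{Var}(X_{1,i}|S_{4,i})\le\rho_0$.

*Bounds on $R_1$.* Let $(W,r,x)$ be either $(Y_2,r_0,\alpha)$ or $((Y_2,S_4),r_0+r_1,\alpha')$. Given $W$, the sequences $X_1$ and $S_3$ are independent, and $\bar h(Y_3|W,M_1)=r_2$. Hence
$$R_1-\epsilon_n\le\bar I(M_1;W,Y_3|M_2)=r+\bar h(Y_3|W,M_2)\le r+\theta(ax),$$
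$$R_1-\epsilon_n\le\bar I(M_1;W,Y_3)=r+\bar h(Y_3|W)-r_2\le r+\theta(ax+b)-r_2.$$
These are (4a) and (4b). Bound (4c) follows from the power constraints and
$$R_1-\epsilon_n\le\bar I(M_1,Y_2;Y_3)=\bar h(Y_3)-r_2.$$

*Bounds on $R_2$.* Let $(W,r,y)$ be either $(Y_2,0,1)$ or $((Y_2,S_3),r_2,\beta)$. Given $W$, the sequences $X_2$ and $S_4$ are independent, and $\bar h(Y_4|W,M_2)=r_1$. Hence
$$R_2-\epsilon_n\le\bar I(M_2;W,Y_4|M_1)=r+\bar h(Y_4|W,M_1)\le r+\theta(dy),$$
$$R_2-\epsilon_n\le\bar I(M_2;W,Y_4)=r+\bar h(Y_4|W)-r_1\le r+\theta(dy+g\alpha)-r_1.$$
These are (4d) and (4e).

*Bound (4f).* By Remark 1, we may assume $L=0$. Then $(M_2,Y_2^{i-1})$ determines $X_{2,i}$, so $(M_2,Y_2^{i-1},Y_4)$ determines $S_{4,i}$. By the chain rule,
$$\bar h(Y_2|Y_4,M_2)\le\frac1n\sum_i\big[h(Y_{2,i}|S_{4,i})-h(Z_{2,i})\big]\le\theta(c\rho_0).$$
Expanding $h(Y_2,Y_4|M_2)$ in both orders gives
$$\bar h(Y_4|M_2)=r_0+r_1-\bar h(Y_2|Y_4,M_2)\ge r_0+r_1-\theta(c\rho_0).$$
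Now (4f) follows from $R_2-\epsilon_n\le\bar h(Y_4)-\bar h(Y_4|M_2)$.

The numbers $r_0,r_1,r_2$ are nonnegative and bounded uniformly in $n$. Passing to a convergent subsequence completes the proof. ∎

*Proof of Theorem 2:* We first extend (2) to blocks, as in [19]. Condition on $M_1=m_1$, which fixes $X_1^n$, and put $A_i=(Y_3^{i-1},Y_{4,i+1}^n)$. Telescoping and memorylessness give
$$I(X_2^n;Y_3^n)-I(X_2^n;Y_4^n)=\sum_i\big[I(X_{2,i};Y_{3,i}|A_i)-I(X_{2,i};Y_{4,i}|A_i)\big]\ge0.$$
Since $X_2^n$ is a function of $(M_1,M_2)$, it follows that $I(M_2;Y_4^n|M_1)\le I(M_2;Y_3^n|M_1)$. Therefore
$$n(R_1-\epsilon_n)\le H(Y_2^n)+I(M_1;Y_3^n|Y_2^n,M_2),$$
$$n(R_2-\epsilon_n)\le I(M_2;Y_4^n|M_1),$$
$$n(R_1+R_2-\epsilon_n)\le I(M_1,M_2;Y_3^n)\le H(Y_2^n)+I(M_1,M_2;Y_3^n|Y_2^n).$$

Let $Q$ be an independent uniform time index, and let $W=(Q,Y_2^n)$. Write $X_u=X_{u,Q}$, $Y_u=Y_{u,Q}$ and $\eta=H(Y_2^n)/n$. The chain rule and memorylessness give, up to $\epsilon_n$,
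$$\begin{gathered}
R_1\le\eta+I(X_1;Y_3|X_2,W),\qquad R_2\le I(X_2;Y_4|X_1,W),\\
R_1+R_2\le\min\{\eta+I(X_1,X_2;Y_3|W),\ I(X_1,X_2;Y_3)\}.
\end{gathered}\tag{12}$$

*Case $L=0$.* Take $T=(Q,Y_2^{Q-1})$. Then $X_1\to T\to X_2$ is a Markov chain and $\eta=H(Y_2|T)$. Since $W\to(X_1,X_2)\to(Y_3,Y_4)$ is a Markov chain, replacing $W$ by its function $(T,Y_2)$ can only increase the terms in (12). This gives (5).

*Case $L\ge1$.* Here $\eta\le H(Y_2)$, the inputs are independent given $W$, and $Y_2$ is a function of $W$. By functional representation, realize the law of $(Y_2,W)$ as $W=\phi(Y_2,T)$, with $T$ independent of $Y_2$. Then draw the inputs from $p(x_1|w)p(x_2|w)$.

This preserves the law of $(W,Y_2,X_1,X_2)$, and the law of $(T,X_1,X_2)$ has the form $p(t)p(x_1|t)p(x_2|t,y_2)$. The pair $(T,Y_2)$ determines $W$ and affects the inputs only through $W$. Conditioning on it therefore gives the same mutual informations as in (12). Finally, $\eta\le H(Y_2)=H(Y_2|T)$, which gives (5).

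Since $\mathcal R_L$ is closed, letting $n\to\infty$ completes the proof. ∎

## Appendix B: Analysis of the Probability of Error for Theorem 3

Scale all rates by a factor slightly below one. Every constraint that is not waived and has a positive left side then becomes strict.

Consider a system in which each node is given the true values of the messages it should already have decoded. It agrees with the actual system until the first error, so it suffices to bound its error probability. In each block of this system, the true codeword symbols and the outputs are i.i.d. with the single-letter law.

The node observing $Y_u$ accepts a candidate if its codewords satisfy, for every nonempty $\mathcal A\subseteq\mathcal D_u$,
$$\imath_{\mathcal A}:=\sum_{i=1}^n\log\frac{p\big(y_{u,i}\mid(\mathcal D_u)_i\big)}{p\big(y_{u,i}\mid(\mathcal D_u\setminus\mathcal A)_i\big)}\ge n\big(I_u(\mathcal A)-\epsilon\big).$$
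In this test, information is counted per channel symbol. By the law of large numbers, the true candidate is accepted with probability tending to one.

Suppose that a false candidate shares with the true one exactly the codewords outside $\mathcal A$. Its codewords in $\mathcal A$ are then independent of the shared codewords and the output. Hence $\mathbb E\,2^{\imath_{\mathcal A}}\le1$. By Markov's inequality, it is accepted with probability at most $2^{-n(I_u(\mathcal A)-\epsilon)}$.

The candidates that cause an error are listed below. Here $\mathcal S$ contains $T_p$, $V_{1c}$ or $V_{2c}$ when the candidate's $w_p'$, $m_{1c}$ or $m_{2c}$, respectively, is wrong.

| Node | Candidate | $\mathcal A$ | Constraint |
|---|---|---|---|
| Tx2 | $w_c$ right, $w_p$ wrong | $\{U_p\}$ | (6a), first |
| Tx2 | $w_c$ wrong | $\{U_c,U_p\}$ | (6a), second |
| Rx1 | $w_c'$ right, $(w_p',m_{1c},m_{1p})$ wrong | $\{V_{1p}\}\cup\mathcal S$ | (6b) |
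| Rx1 | $w_c'$ wrong | $\mathcal D_3$ | (6c) |
| Rx2 | $w_c'$ right, $(m_{2c},m_{2p})$ wrong | $\{V_{2p}\}\cup\mathcal S$ | (6d) |
| Rx2 | $w_c'$ wrong | $\mathcal D_4$ | (6e) |

In each row, the number of candidates is at most $2^{n\Lambda}$, where $\Lambda$ is the left side of the stated constraint. If $\Lambda=0$ or the constraint is waived, either no such candidate exists or that receiver need not decode. For small $\epsilon$ and fixed $B$, the union bound therefore tends to zero as $n\to\infty$.

In the Gaussian case, append $\lceil\epsilon nB\rceil$ idle symbols, and let a transmitter fall silent rather than exceed its energy budget. By the law of large numbers, this happens with vanishing probability. Letting $B\to\infty$, $\epsilon\to0$ and the scaling factor tend to one proves the theorem. ∎
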